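# Closed forms of the Ψ-function: finite-gap potentials and three exceptions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For which potentials can the equation

$$\Psi''-u(x)\,\Psi=\lambda\,\Psi \tag{1}$$

be integrated with λ left arbitrary? The question is more than a century old. In 1919 J. Drach [1] announced the answer for integration by quadratures: the potentials now called finite-gap. Brezhnev [2] reconstructed finite-gap theory from this requirement and wrote down the quadrature formula for Ψ.

### 1.1. Motivation

Quadratures are a small stock of operations. For $u=x$ the solution is $\mathrm{Ai}(x+\lambda)$, which is perfectly explicit but is not a quadrature. One could admit special functions one at a time and obtain an answer that depends on the list.

We admit them all at once. *Every* analytic function of one variable may be used, nested to any depth, together with quadratures and implicit equations. The potential is an arbitrary analytic function, and only one nonzero solution has to be expressible.

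We prove that exactly three families then join the finite-gap potentials. Each is solved by a single Airy or Bessel equation. If solutions of noncharacteristic partial differential equations are admitted as well, the answer becomes the second, Painlevé-type class of Drach's notes.

## 2. A short account of known results

The quadrature case is well understood. Galois-theoretic treatments are in [3, 4, 5], and we include a short proof of the part we need (Lemma 1(a)).

Beyond quadratures, the existing classifications fix the special functions in advance. The Natanzon method reduces (1) to an equation of hypergeometric type by an energy-independent change of variable [6]. Combot [7] classifies the *rational* potentials solvable by rigid functions. In both cases the parameters of the special function may depend on λ, so that it is in general a function of two variables.

The three exceptional potentials below are known examples. The least familiar one belongs to a family of Stillinger [8], see also [6], and occurs with the algebraic solutions of Painlevé III $(D_7)$ [9]. What we prove is that the list is complete.

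Superpositions of functions of one variable are the subject of Ostrowski's theorem and of Beloshapka's analytic complexity [10]. Ostrowski's obstruction is the absence of any algebraic partial differential equation. It says nothing here, since $\partial_\lambda(\Psi''/\Psi)=1$.

We borrow three ideas. The alternative between isomonodromy and differential transcendence is due to Cassidy and Singer [11]. Derivations that respect a given family of functions come from Ax and Wilkie [12]. The count of §7.1 adapts the irregular Euler characteristic of Diarra and Loray [13].

## 3. Two notions of integrability in closed form

The potential is analytic in a disc. All statements are local, and domains may be shrunk. Consider towers

$$\mathbb C(x,\lambda)=F_0\subset F_1\subset\dots\subset F_n$$

of fields of meromorphic functions of $(x,\lambda)$, closed under both derivatives. Each $F_{i+1}$ is generated over $F_i$, as a differential field, by one of the following operations.

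**(S) Superposition and inversion.** Adjoin $y_1,\dots,y_m$ and $f_1(y_1),\dots,f_m(y_m)$, where the $f_j$ are arbitrary analytic functions of one variable and

$$G_j\big(y_1,\dots,y_m,f_1(y_1),\dots,f_m(y_m)\big)=0,\qquad j=1,\dots,m.$$

The $G_j$ are polynomials over $F_i$. The Jacobian of the left-hand sides with respect to the $y_j$ must not vanish identically on the solution. This covers algebraic functions, compositions $f(g)$ and Jacobi inversion.

**(Q) Quadrature.** Adjoin $f$ with $g_\lambda f_x-g_xf_\lambda\in F_i$, for some nonconstant $g\in F_i$. This is integration along the curves $g=\text{const}$. It includes integration in $x$ and in λ.

**(D) A noncharacteristic equation.** Adjoin a solution $f$ of a polynomial partial differential equation $G=0$ over $F_i$, of any order $r$, such that $\partial G/\partial(\partial_\lambda^rf)$ does not vanish identically on $f$.

A function has a *closed form* if it lies in a tower built with (S) and (Q). It has a *generalized closed form* if (D) is allowed too. Our question is:

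- *For which $u$ does (1) have a nonzero solution in closed, or generalized closed, form?*

To state the answer, put $L_u=\partial_x^2-u$ and

$$\mathcal HR=R_{xxx}-4(u+\lambda)R_x-2u_xR .$$

We call $u$ a *Drach potential* if

$$\mathcal HR=P(\lambda) \tag{2}$$

for some $P\in\mathbb C[\lambda]$ and some nonzero polynomial $R$ in λ with coefficients analytic in $x$. It is *finite-gap* if this is possible with $P=0$; singular spectral curves are allowed.

We call $u$ a *Darboux transform* of $u_0$ if $L_u\widehat X=\widehat XL_{u_0}$ for a nonzero differential operator $\widehat X$. Then $u=u_0-2(\ln \mathrm{Wr})''$, where Wr is the Wronskian of a basis of $\ker\widehat X$.

- **Theorem A.** *Equation (1) has a nonzero solution in closed form if and only if either $u$ is finite-gap or, up to a translation of $x$ and an additive constant, $u$ is a Darboux transform of one of*

$$bx,\qquad \frac b{x^2},\qquad \frac b{x^{2/3}}-\frac5{36x^2}\qquad(b\in\mathbb C). \tag{3}$$

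- **Theorem B.** *Equation (1) has a nonzero solution in generalized closed form if and only if $u$ is a Drach potential.*

In each theorem, if one nonzero solution has the stated form then all solutions do. Necessity is proved in §§4–7 and sufficiency in §8.

## 4. J. Drach and his two classes of potentials

### 4.1. The ambient field

Embed the meromorphic functions in a saturated differentially closed field $\mathbb U$, of larger cardinality, with commuting derivations $\partial_x,\partial_\lambda$ [14]. Put $F_u=\mathbb C\langle x,u\rangle(\lambda)$. We use three standard facts.

- **(U1)** A finite system of differential equations and inequations over $\mathbb U$ that is solvable in an extension is solvable in $\mathbb U$.
- **(U2)** An element fixed by all differential automorphisms of $\mathbb U$ over $F_u$ lies in $F_u$.
- **(U3)** A finite system of ordinary algebraic differential equations and inequations with meromorphic coefficients, solvable in an extension field, has an analytic solution on some smaller disc (Ritt [15, Ch. II]).

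Let $K=\ker\partial_\lambda$, $k=\ker\partial_x$ and $C=K\cap k$. These fields are algebraically closed. Let $E$ and $\mathbb F$ be the algebraic closures of $K(\lambda)$ and of the compositum $Kk$.

We also use Picard–Vessiot theory [16]. Over an algebraically closed differential field the Galois group is connected, and its dimension is the transcendence degree of the Picard–Vessiot extension. The group is unchanged if one adjoins constants and takes the algebraic closure again. A proper connected subgroup of $SL_2$ fixes a line.

The places of $K(\lambda)$ are $p\in K$, with local parameter $t=\lambda-p$, and $p=\infty$, with $t=1/\lambda$. A finite place is *fixed* if $p\in C$, and *moving* otherwise. At each place $E$ embeds in the field of Puiseux series in $t$ over $K$. At fixed places and at ∞, the derivation $\partial_x$ does not lower the order of a series.

### 4.2. A trichotomy

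Write (1) as $\Phi_x=A\Phi$ with $A=\begin{pmatrix}0&1\\u+\lambda&0\end{pmatrix}$. For a trace-free $W$, the pair

$$\Phi_x=A\Phi,\qquad \Phi_\lambda=W\Phi \tag{4}$$

is compatible when $W_x=A_\lambda+[A,W]$. Comparing entries shows that this means

$$W=\begin{pmatrix}-\frac12R_x&R\\(u+\lambda)R-\frac12R_{xx}&\frac12R_x\end{pmatrix},\qquad \mathcal HR=-2. \tag{5}$$

**Lemma 1.** *One of the following cases occurs.*

*(a) The Riccati equation $\phi_x+\phi^2=u+\lambda$ has a solution in $\mathbb F$. Then $u$ is finite-gap.*

*(b) It has none, but $\mathcal HR=-2$ has a solution in $\mathbb F$. This solution is unique, lies in $F_u$ and has no moving poles. Then $u$ is a Drach potential.*

*(c) Neither equation has a solution in $\mathbb F$. Then for every solution $\Phi\in SL_2(\mathbb U)$ of $\Phi_x=A\Phi$, the entries of $\Phi,\dots,\partial_\lambda^n\Phi$ have transcendence degree $3(n+1)$ over $\mathbb F$.*

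*Proof.* We begin with two local remarks.

At ∞ a Puiseux solution of the Riccati equation has leading term $\pm\sqrt\lambda$, and the usual recursion gives solutions $\phi_\pm=\pm\sqrt\lambda+O(1)$. There are no others. Indeed, the difference $w$ of two solutions with the same leading term would have $w_x/w=\mp2\sqrt\lambda+\cdots$, whereas $w_x/w$ is bounded.

At a moving place, if $R$ has order $\ell\notin\{0,1,2\}$, then $\mathcal HR$ has order exactly $\ell-3$, coming from $R_{xxx}$.

(a) The Galois group over $\mathbb F$, and hence over $E$, is not $SL_2$. So the Riccati equation has a solution in $E$. It is not in $K(\lambda)$, by its order at ∞, and therefore its conjugates are exactly $\phi_\pm$.

The function $R=1/(\phi_+-\phi_-)$ is a product of two solutions of (1). Thus $\mathcal HR=0$, and $R^2\in K(\lambda)$. Its order at each moving place is 0, 1 or 2. Dividing by powers of $\lambda-p$ at the fixed places makes it a polynomial in λ. By (U3), $u$ is finite-gap.

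(b) The Galois group is $SL_2$, whose symmetric square is irreducible, so $\mathcal H$ is injective on $\mathbb F$. Thus $R$ is unique, and $R\in F_u$ by (U2). The second local remark excludes moving poles. Clearing the denominator, which lies in $\mathbb C[\lambda]$, gives (2).

(c) The matrix $\sum_{j\le n}\epsilon^j\partial_\lambda^j\Phi/j!$ solves the system with matrix $A+\epsilon A_\lambda$ modulo $\epsilon^{n+1}$. Let $G_n\subset SL_2(k[\epsilon]/\epsilon^{n+1})$ be its Galois group over $\mathbb F$. The maps $G_n\to G_{n-1}$ are onto, and $G_0=SL_2(k)$.

The kernel of $G_1\to G_0$ is an invariant subspace of $\epsilon\,\mathfrak{sl}_2$. If it were zero, $G_1$ would be a Levi subgroup, conjugate to $SL_2(k)$ by some $1+\epsilon e$. Then $W=(\Phi_\lambda+\Phi e)\Phi^{-1}$ would be invariant and would give a solution of (5) in $\mathbb F$. So the kernel is all of $\epsilon\,\mathfrak{sl}_2$.

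Hence $\operatorname{Lie}G_n$ contains an element $\epsilon e+O(\epsilon^2)$ for every $e\in\mathfrak{sl}_2$. Taking brackets, it contains elements $\epsilon^je+O(\epsilon^{j+1})$ for all $j\le n$. Therefore $\dim G_n=3(n+1)$. ∎

## 5. Integrability in generalized closed form

### 5.1. Symmetries

Call a derivation of $\mathbb U$ over $C$ a *symmetry* if it commutes with $\partial_x$ and $\partial_\lambda$. Symmetries form a Lie algebra $\mathfrak L$, and they preserve $K$ and $k$.

Let $\mathcal D=\mathbb U[\partial_x,\partial_\lambda]$. For a differential subfield $F\supset C$, the Kähler differentials $\Omega_{\mathbb U/F}$ form a $\mathcal D$-module, with $\partial(a\,db)=\partial a\,db+a\,d\partial b$ [17]. The symmetries vanishing on $F$ are the elements of $\operatorname{Hom}_{\mathcal D}(\Omega_{\mathbb U/F},\mathbb U)$. The following standard duality shows that there are enough of them.

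**Lemma 2.** *The functor $\operatorname{Hom}_{\mathcal D}(\,\cdot\,,\mathbb U)$ is exact and vanishes on no nonzero module.*

*Proof.* Let $J$ be a left ideal of the Noetherian ring $\mathcal D$, and let $\varphi:J\to\mathbb U$ be a homomorphism. The pushout $M$ of $\mathcal D\leftarrow J\to\mathbb U$ contains a copy $\mathbb Ue$ of $\mathbb U$. The ring $\operatorname{Sym}_{\mathbb U}M/(e-1)$ is a differential domain in which the system $\ell y=\varphi(\ell)$, $\ell\in J$, is solvable. By (U1) it is solvable in $\mathbb U$, and Baer's criterion gives exactness.

If $J\ne\mathcal D$, the system $Jy=0$, $y\neq0$ is solvable in $\operatorname{Sym}_{\mathbb U}(\mathcal D/J)$, hence in $\mathbb U$. So every nonzero cyclic module maps nontrivially to $\mathbb U$, and by exactness so does every nonzero module. ∎

For $g\in\mathbb U\setminus C$ let

$$N_g=\{n\in\mathbb U:\ n_xg_\lambda=n_\lambda g_x\}$$

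be the field of "functions of $g$". It carries a derivation $n\mapsto n'$ defined by $\partial n=n'\,\partial g$ for $\partial=\partial_x,\partial_\lambda$. A direct computation gives

$$\partial\,(dn-n'dg)=\partial g\cdot(dn'-n''dg). \tag{6}$$

### 5.2. Necessity in Theorem B

By Lemma 1 it suffices to show that in case (c) no tower contains a solution $\Psi\neq0$.

Let Θ be the submodule of $\Omega_{\mathbb U/\mathbb F}$ generated by the entries of the trace-free matrix $\theta=\Phi^{-1}d\Phi$. We have $\partial_x\theta=0$, so Lemma 1(c) gives $\Theta\cong(\mathcal D/\mathcal D\partial_x)^3$.

Let $\mathfrak b_i$ be the Lie algebra of symmetries vanishing on $\mathbb FF_i$. The map

$$\rho(\xi)=\Phi^{-1}\xi\Phi$$

is a Lie homomorphism $\mathfrak b_i\to\mathfrak{sl}_2(k)$. By Lemma 2 the following two statements are equivalent:

$$\rho(\mathfrak b_i)=\mathfrak{sl}_2(k),\qquad\qquad \Theta\to\Omega_{\mathbb U/\mathbb FF_i}\ \text{ is injective}.$$

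They hold for $i=0$. We show that every operation preserves them.

*A step (Q) with $g_x=0$.* Here $f_x\in F_i$, so $\xi f\in k$ for $\xi\in\mathfrak b_i$. Since $\mathfrak b_i$ kills $k$, we get $[\mathfrak b_i,\mathfrak b_i]\subset\mathfrak b_{i+1}$. Now use $[\mathfrak{sl}_2,\mathfrak{sl}_2]=\mathfrak{sl}_2$.

*All other steps.* The kernel $M$ of $\Omega_{\mathbb U/\mathbb FF_i}\to\Omega_{\mathbb U/\mathbb FF_{i+1}}$ is generated by the differentials of the adjoined functions. Call an operator noncharacteristic if its principal symbol does not vanish at $(\sigma_x,\sigma_\lambda)=(0,1)$. We claim that $M$ has finitely many generators, each killed by such an operator.

- For (D), the linearized equation kills $df$. A step (Q) with $g_x\ne0$ is a case of (D).
- For (S), the Jacobian condition shows that the forms $\omega_j=d\big(f_j(y_j)\big)-f_j'(y_j)\,dy_j$ generate $M$. If $(y_j)_x=0$, then $\omega_j=0$ because $k\subset\mathbb F$. Otherwise (6) shows that $(y_j)_\lambda\partial_x-(y_j)_x\partial_\lambda$ kills $\omega_j$.

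Characteristic varieties are additive in exact sequences [18]. Hence no submodule of $M$ has $(0,1)$ in its characteristic variety.

On the other hand, a nonzero submodule of Θ is infinite-dimensional over $\mathbb U$. Its characteristic variety is a nonzero cone in the line $\sigma_x=0$, so it contains $(0,1)$. Therefore $M\cap\Theta=0$, and the induction is complete.

Finally, $(\Psi,\Psi_x)^{\mathsf T}=\Phi v$ with $0\ne v\in k^2$. If $\Psi\in F_n$, then $\rho(\xi)v=0$ for all $\xi\in\mathfrak b_n$. This contradicts $\rho(\mathfrak b_n)=\mathfrak{sl}_2(k)$. ∎

## 6. How does the argument of the special function appear?

From now on Ψ has a closed form and $u$ is not finite-gap. By §5.2 we are in case (b). Fix a solution $\Phi\in SL_2(\mathbb U)$ of both equations (4).

### 6.1. The ideal attached to a function

Let $I_g\subset\Omega_{\mathbb U/C}$ be the $\mathbb U$-span of the forms $dn-n'dg$, $n\in N_g$. By (6) it is a submodule, and it depends only on $N_g$. Its annihilator

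$$\mathfrak k_g=\{\xi\in\mathfrak L:\ \xi n=n'\,\xi g\ \text{ for all } n\in N_g\}$$

consists of the symmetries that obey the chain rule for all functions of $g$.

**Lemma 3.** *$\mathfrak k_g$ is an ideal of $\mathfrak L$. If $N_{g_1}\ne N_{g_2}$, these fields are linearly disjoint over $C$, and $\mathfrak L=\mathfrak k_{g_1}+\mathfrak k_{g_2}$.*

*Proof.* For $\eta\in\mathfrak L$ put $\eta^\flat n=\eta n-n'\eta g$. By (6), $\eta^\flat n\in N_g$ and $(\eta^\flat n)'=\eta^\flat(n')$. For $\xi\in\mathfrak k_g$ we obtain

$$\xi\eta n=\eta^\flat(n')\,\xi g+n''\,\xi g\,\eta g+n'\,\xi\eta g,\qquad 
\eta\xi n=\eta^\flat(n')\,\xi g+n''\,\xi g\,\eta g+n'\,\eta\xi g .$$

Subtracting gives $[\xi,\eta]\in\mathfrak k_g$.

For the second claim take $X\in\mathbb U\partial_x+\mathbb U\partial_\lambda$ with $Xg_1=0$ and $Xg_2=1$. It kills $N_{g_1}$ and preserves $N_{g_2}$, where its field of constants is $C$. The Wronskian criterion gives linear disjointness, and hence $I_{g_1}\cap I_{g_2}=0$.

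Given $\xi\in\mathfrak L$, Lemma 2 provides a symmetry that vanishes on $I_{g_1}$ and agrees with ξ on $I_{g_2}$. This is the required decomposition. ∎

### 6.2. All the superpositions reduce to one

Let $\mathfrak a\supset\mathfrak a_0$ be the symmetries vanishing on $K(\lambda)$ and on $Kk$ respectively. Every symmetry preserves these fields, so both are ideals of $\mathfrak L$.

Now $\rho(\xi)=\Phi^{-1}\xi\Phi$ is a homomorphism $\mathfrak a\to\mathfrak{sl}_2(C)$. It is onto already on $\mathfrak a_0$. Indeed, the three components of $\theta\in\Omega_{\mathbb U/\mathbb F}\otimes\mathfrak{sl}_2$ are independent, because the Galois group is $SL_2$. They are killed by both derivations, so by Lemma 2 a symmetry can take any constant values on them.

Call $g$ *distinguished* if $\rho(\mathfrak a\cap\mathfrak k_g)=0$. Neither $x$ nor λ is distinguished, since $\mathfrak a_0\subset\mathfrak k_x\cap\mathfrak k_\lambda$.

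**Lemma 4.** *A distinguished $g$ exists, and the field $N=N_g$ is unique. The slope $a=-g_x/g_\lambda$ is a nonzero element of $K(\lambda)$. The entries of Φ are algebraic over $K(\lambda)N$.*

*Proof. Existence.* Call an ideal of $\mathfrak a$ *large* if ρ maps it onto $\mathfrak{sl}_2(C)$. The commutator of two large ideals is large, and hence so is their intersection. If no $g$ is distinguished, then every $\mathfrak a\cap\mathfrak k_g$ is large, because $\mathfrak{sl}_2$ is simple. Starting with $\mathfrak a_0$, we construct large ideals $\mathfrak a_i\subset\mathfrak a_0$ that kill $F_i$.

For a step (S), let $\mathfrak a_{i+1}$ be the intersection of $\mathfrak a_i$ with the $\mathfrak k_{y_j}$ for the nonconstant $y_j$. Apply $\xi\in\mathfrak a_{i+1}$ to the equations $G_j=0$. The Jacobian matrix then annihilates the vector $(\xi y_j)$. So ξ kills all $y_j$ and all $f_j(y_j)$.

For a step (Q), put $\mathfrak c=\mathfrak a_i\cap\mathfrak k_g$. Its elements kill $g$, hence all of $N_g$, and they send $f$ into $N_g$. So $\mathfrak a_{i+1}=[\mathfrak c,\mathfrak c]$ kills $f$.

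Thus the large ideal $\mathfrak a_n$ kills Ψ and $k$. This is impossible, as at the end of §5.2.

*Uniqueness.* If $g_1,g_2$ are distinguished and $N_{g_1}\neq N_{g_2}$, Lemma 3 gives

$$[\mathfrak a,\mathfrak a]\subset[\mathfrak k_{g_1}+\mathfrak k_{g_2},\mathfrak a]\subset(\mathfrak a\cap\mathfrak k_{g_1})+(\mathfrak a\cap\mathfrak k_{g_2})\subset\ker\rho .$$

This contradicts the surjectivity of ρ.

*The slope.* Since $N\neq N_x,N_\lambda$, the slope is finite and nonzero. An automorphism σ of $\mathbb U$ over $F_u$ fixes $A$ and $W$, so it multiplies Φ on the right by a constant matrix. Conjugation by σ therefore preserves $\mathfrak a$ and $\ker\rho$, and $\sigma g$ is distinguished. By uniqueness $\sigma a=a$, and (U2) gives $a\in F_u\subset K(\lambda)$.

*Algebraicity.* The annihilator of the submodule $\mathbb U\,dK+\mathbb U\,d\lambda+I_g$ is $\mathfrak a\cap\mathfrak k_g$, which kills Φ. By Lemma 2 the entries of $d\Phi$ lie in this submodule, hence in the span of the differentials of $K(\lambda)N$. In characteristic zero this means that they are algebraic over $K(\lambda)N$. ∎

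### 6.3. Appearance of an ordinary differential equation

**Lemma 5.** *There are $h\in K(\lambda)$ with $h_xh_\lambda\ne0$, a matrix $S\in GL_2(K(\lambda))$ and a trace-free matrix $B$ over $C(h)$ such that*

$$\Phi=\frac{S}{\sqrt{\det S}}\,Y,\qquad \partial Y=\partial h\cdot B(h)\,Y\quad(\partial=\partial_x,\partial_\lambda). \tag{7}$$

*The system $dY/dh=BY$ is irreducible over the algebraic closure of $C(h)$.*

*Proof.* Let $Z=\partial_x+a\partial_\lambda$, so that $N=\ker Z$. By Lemma 4, the Galois group of the system $Z\Phi=(A+aW)\Phi$ over $(E,Z)$ becomes finite when the constants $N$ are adjoined. It is connected, hence trivial. So $\Phi=TY$ with $T\in SL_2(E)$ and $Y\in SL_2(N)$.

The ratios of the entries of $Y_\lambda Y^{-1}$ lie in $E\cap N$. Suppose they were all in $C$. Then $Y_xY^{-1}=-aY_\lambda Y^{-1}$ would have a constant eigenvector, which would give a Riccati solution in $E$. Hence $E\cap N\ne C$.

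Taking minimal polynomials, we see that $E\cap N$ is the algebraic closure $\overline{N_1}$ of $N_1=K(\lambda)\cap N$. By Lemma 3, $N_1$ is linearly disjoint from $K$ over $C$. By Lüroth's theorem $KN_1$ is a rational function field over $K$. So $N_1$ is a function field of genus zero over $C$, that is, $N_1=C(h)$. Here $h_\lambda\ne0$ and $h_x=-ah_\lambda\neq0$.

The matrix $B=(dY/dh)Y^{-1}$ has entries in $\overline{N_1}$. An invariant line over $\overline{N_1}$ would again give a Riccati solution, so the system is irreducible.

For $\sigma\in\operatorname{Gal}(E/K(\lambda))$ write $\sigma T=Tc_\sigma$ with $c_\sigma\in SL_2(\overline{N_1})$. If σ fixes $\overline{N_1}$, then $c_\sigma$ is an automorphism of this irreducible system, so $c_\sigma=\pm1$. Thus $c_\sigma$ defines a class in $H^1(C(h),PGL_2)$, which is trivial by Tsen's theorem.

After multiplying $T$ on the right by a matrix over $\overline{N_1}$, we may therefore assume that $\sigma T=\pm T$ for all σ. Then $T=S/\sqrt{\det S}$. The matrix $B$ is now Galois invariant, so it is defined over $C(h)$. ∎

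## 7. Why are there only three exceptions?

### 7.1. The degree of $h$

For $c\in\mathbb P^1(C)$ let $s=h-c$, or $s=1/h$ if $c=\infty$. By the formal classification [16, Ch. 3], the system $dY/dh=BY$, written in the coordinate $s$, is equivalent over $C((s^{1/2}))$ to one of two forms:

- $B_0/s$ with $B_0$ constant, in which case we put $\kappa_c=0$;
- $\operatorname{diag}(\omega,-\omega)$, where $\omega(s)$ has order $-1-\kappa_c$ and $\kappa_c\in\frac12\mathbb Z_{>0}$.

Let $m_c$ be the least $m$ such that the adjoint system on $\mathfrak{sl}_2$ has a fundamental matrix over $C((s^{1/m}))$. Put $m_c=\infty$ if there is no such $m$, as happens whenever $\kappa_c>0$. Define the weight

$$w_c=1+\kappa_c-1/m_c .$$

It vanishes at nonsingular points.

**Lemma 6.** *Let $h$ take the value $c\in\mathbb P^1(C)$ at a place $p$, with multiplicity $e$.*

*(i) If $p$ is moving, then $e\ge m_c$.*

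*(ii) If $p$ is finite and fixed and $\kappa_c>0$, then $\omega(s)s_x=O(1)$ at $p$.*

*(iii) The value of $h$ at $p=\infty$ lies in $\mathbb P^1(C)$, it has $\kappa_c>0$, and there $\omega(s)s_x=\pm\sqrt\lambda+O(1)$.*

*Proof.* (i) By Lemma 1(b), $W$ is regular at $p$. So the adjoint λ-system has a fundamental matrix over $K[[t]]$. By (7) the adjoint system of $B$ has one over $K((t))=K((s^{1/e}))$. The elements of $K$ are constants for $\partial_\lambda$, so it also has one over $C((s^{1/e}))$.

(ii), (iii) Call a Puiseux series μ an *exponent* of a system $Y_x=MY$ if $v_x+\mu v=Mv$ for some nonzero Puiseux vector $v$. This notion is gauge invariant. When $t_x=0$, a bounded matrix $M$ has only bounded exponents. If $\kappa_c>0$, then $\omega(s)s_x$ is an exponent of (7). This proves (ii), since $A$ is bounded at finite places.

If μ is an exponent of $A$, then $\mu+(v_1)_x/v_1$ solves the Riccati equation. So at ∞ every exponent is $\pm\sqrt\lambda+O(1)$, and $\phi_+$ is one of them. Hence the $x$-system is not equivalent to a bounded system there.

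But if $h(\infty)\notin\mathbb P^1(C)$, then $h_xB(h)$ is bounded. If $\kappa_c=0$, then $B_0s_x/s$ is bounded. Both cases are therefore excluded, and (iii) follows. ∎

Change $h$ by a constant Möbius map so that $h(\infty)=\infty$, and write $\kappa=\kappa_\infty$. Let $d$ be the degree of $h$ in λ. At places where $h$ takes a nonconstant value put $s=h$; there $\operatorname{ord}s_x\ge0$. At the remaining places Lemma 6 gives:

| place | order of $s_x$ |
|---|---|
| moving | $e-1\ge ew_c$ |
| finite fixed | at least $e(1+\kappa_c)\ge ew_c$ |
| $p=\infty$ | $e(1+\kappa)-\frac12=ew_\infty-\frac12$ |

The last order is an integer, so $\kappa\in\{\frac12,\frac32,\dots\}$.

The divisor of $h_x$ has degree zero, and $s_x=-h_x/h^2$ at the poles of $h$. So the orders of $s_x$ add up to $2d$. We obtain

$$d\,\Big(\sum_cw_c-2\Big)\le\frac12 . \tag{8}$$

If $\kappa\ge\frac32$, then (8) forces the following case.

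**(I)** $\kappa=\frac32$, $d=1$, and $m_c=1$ for all finite $c$.

If $\kappa=\frac12$, the weights of the finite points add up to at most $\frac12+\frac1{2d}\le1$. So all these points have $\kappa_c=0$.

Suppose two of them had $m_c>1$. Then $d=1$, and their preimages are fixed by Lemma 6(i). An affine function of λ taking constant values at two fixed places has constant coefficients, contrary to $h_x\ne0$. After a translation of $h$ we are left with the second case.

**(II)** $\kappa=\frac12$, $\kappa_0=0$, and $m_c=1$ for $c\ne0,\infty$.

### 7.2. The equations of Airy and Bessel

**Lemma 7.** *After an affine change of $h$ and a change of $S$ in (7), the system $dY/dh=BY$ is that of $y''=V(h)y$, where*

$$V=h\ \ \text{in case (I)},\qquad V=\frac1{4h}+\frac{\nu^2-1}{4h^2}\ \ \text{in case (II)}.$$

*Proof.* At a finite point with $m_c=1$ the system is formally a scalar twist of the trivial one. Twisting by a product of powers of the $h-c$ makes all these points apparent.

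Choose nonsingular lattices at these points and, in case (II), a logarithmic lattice at 0. At ∞ choose a lattice with a pole of order $\lceil\kappa\rceil+1$; one exists by the cyclic vector form of the system. This gives a rank two bundle on $\mathbb P^1$ with a connection

$$\nabla:\mathcal E\to\mathcal E\otimes\Omega^1(D),\qquad D=3[\infty]\ \text{ or }\ D=[0]+2[\infty].$$

In both cases $\Omega^1(D)\cong\mathcal O(1)$.

Replacing the lattice at ∞ by the preimage of an eigenline of the leading coefficient keeps the bound on the pole and lowers $\deg\mathcal E$ by one. So we may assume that the degree is odd: $\mathcal E=\mathcal O(i)\oplus\mathcal O(j)$ with $i>j$.

The connection induces an $\mathcal O$-linear map $\mathcal O(i)\to\mathcal O(j+1)$. It is nonzero by irreducibility, and is therefore an isomorphism.

Let $v$ generate $\mathcal O(i)$ on the affine line, and let $\delta=d/dh$ in case (I) and $\delta=h\,d/dh$ in case (II). Then $v,\nabla_\delta v$ is a basis on the affine line, so $v$ satisfies a monic second order equation in δ with polynomial coefficients.

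Remove the first derivative. We get $y''=Vy$, where $V$ is a polynomial in case (I) and $h^2V$ is a polynomial in case (II). Since $V$ grows like $h^{2\kappa-2}$, an affine normalization gives the stated forms. ∎

### 7.3. Calculation of the potentials

For any variable $z(x,\lambda)$ and any solution of $y''=V(z)y$, the function $\psi=z_x^{-1/2}y(z)$ satisfies

$$\psi_{xx}=\Big(V(z)z_x^2-\tfrac12\{z,x\}\Big)\psi, \tag{9}$$

where $\{z,x\}$ is the Schwarzian derivative. Below, primes on $\alpha,\beta\in K$ denote $\partial_x$.

*Case (I).* Here $h=\alpha\lambda+\beta$, and Lemma 6(iii) reads $\sqrt h\,h_x=\pm\sqrt\lambda+O(1)$. Hence $\alpha'=0$ and $\alpha\beta'^2=1$. The coefficient in (9) is $\lambda+\beta/\alpha$, a linear potential.

*Case (II).* The solutions are $\sqrt h$ times modified Bessel functions of index ν in $\sqrt h$. For integer ν there is a logarithm at 0, so $m_0=\infty$. For half-integer ν the equation is reducible over $C(\sqrt h)$, which is excluded. Thus $m_0\ge3$, and (8) gives $d(\frac12-\frac1{m_0})\le\frac12$. In particular $d\le3$.

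By Lemma 6, all finite poles of $h$ are fixed, and

$$(\sqrt h)_x=O(1)\ \text{ at these poles},\qquad (\sqrt h)_x=\pm\sqrt\lambda+O(1)\ \text{ at }\infty. \tag{10}$$

Suppose first that all zeros of $h$ are fixed. Then $h=\alpha^2r(\lambda)$, with $r\in C(\lambda)$ monic and $\alpha'\neq0$. Condition (10) gives $r=\lambda+c$ and $\alpha'=\pm1$. So $h=(x-x_0)^2(\lambda+c)$, and the coefficient in (9) is

$$\lambda+c+\frac{\nu^2-\frac14}{(x-x_0)^2}.$$

Suppose now that $h$ has a moving zero. Its multiplicity satisfies $3\le m_0\le e\le d\le3$. Hence $\nu\in\pm\frac13+\mathbb Z$ and

$$h=\frac{\alpha^2(\lambda+\beta)^3}{r(\lambda)},\qquad \beta'\neq0,\quad r\in C[\lambda]\ \text{monic}.$$

The contiguity relations of Bessel functions reduce ν to $\frac13$. The equation then becomes $y''=zy$ in the variable $z=(\frac32\sqrt h)^{2/3}$. Moreover,

$$zz_x^2=\big((\sqrt h)_x\big)^2=\frac{(\lambda+\beta)\,\ell^2}{r},\qquad \ell=\alpha'(\lambda+\beta)+\tfrac32\alpha\beta' .$$

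By (10) this is a monic polynomial of degree one in λ. It vanishes at $\lambda=-\beta$, so $r=\ell^2$. In particular $\ell\in C[\lambda]$ and $zz_x^2=\lambda+\beta$.

If $\alpha'=0$, then β is linear in $x$ and we have the linear potential again. Otherwise, up to sign, $\alpha=x-x_0$ and $\ell=\lambda+c$. Then $\beta+\frac32(x-x_0)\beta'=c$, so that

$$\beta=c+b\,(x-x_0)^{-2/3}.$$

Now $z$ is an affine function of $(x-x_0)^{2/3}$, whence $\{z,x\}=\frac5{18}(x-x_0)^{-2}$. The coefficient in (9) is $\lambda+c$ plus the third potential in (3), translated by $x_0$.

### 7.4. Return to the potential $u$

In every case we have found a potential $u_0$ of the list (3), translated and shifted, whose system $A_0$ is equivalent to $A$ over $E$. So $T_x=AT-TA_0$ for some $T\in SL_2(E)$.

By irreducibility the conjugates of $T$ over $K(\lambda)$ are $\pm T$. Hence $T=\sqrt r\,X$, where $r\in K(\lambda)$ and the entries of $X$ are coprime polynomials in λ. The identity

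$$X_x+\frac{r_x}{2r}X=AX-XA_0$$

shows that $r_x/r$ has no finite poles. Thus $r$ has no moving zeros or poles, and it is the product of an element of $K$ and an element of $C(\lambda)$. Absorbing the square root of the first factor into $X$, we get $X_x=AX-XA_0$.

Write the first row of $X$, which is nonzero, as $\big(\sum a_j\lambda^j,\ \sum b_j\lambda^j\big)$, and put

$$\widehat X=\sum_j(a_j+b_j\partial_x)L_{u_0}^{\,j}.$$

The operator $L_u\widehat X-\widehat XL_{u_0}$ is right divisible by $L_{u_0}-\lambda$ with λ transcendental, so it is zero.

This identity is a finite system of algebraic differential equations for $a_j$, $b_j$, the constants $b,c,x_0$ and, in the third case, $(x-x_0)^{1/3}$. By (U3) it has an analytic solution with $\widehat X\neq0$. This proves necessity in Theorem A. ∎

## 8. General solution of the problem

### 8.1. Formulas for the Ψ-function

If $u$ is finite-gap, then $\mu^2=-\frac12RR_{xx}+\frac14R_x^2+(u+\lambda)R^2$ is a nonzero polynomial in λ with constant coefficients. Drach's formula [1, 2]

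$$\Psi_\pm=\sqrt R\,\exp\int^x\frac{\pm\mu\,dx}{R}$$

gives two independent solutions in closed form.

For the three potentials (3), equation (9) gives the following solutions, where $b\ne0$ in the first line.

| $u_0$ | $\psi(x,\lambda)$ |
|---|---|
| $bx$ | $\mathrm{Ai}\big(b^{-2/3}(bx+\lambda)\big)$ |
| $(\nu^2-\frac14)\,x^{-2}$ | $\sqrt x\;I_\nu\big(x\sqrt\lambda\big)$ |
| $bx^{-2/3}-\frac5{36}x^{-2}$ | $x^{1/6}\,\mathrm{Ai}\Big(\big(\frac3{2\lambda}\big)^{2/3}\big(\lambda x^{2/3}+b\big)\Big)$ |

Second solutions are obtained with Bi and $K_\nu$. For a Darboux transform take $\Psi=\widehat X\psi$. This map is injective on solutions for all but finitely many λ, because $\ker\widehat X$ is finite-dimensional.

Every solution is a combination of two independent ones with coefficients depending only on λ. Such coefficients are supplied by (S), so Theorem A is proved.

If (2) holds with $P\ne0$, then $\tilde R=-2R/P$ satisfies (5), and (4) has an analytic fundamental matrix. The two entries of its first row are independent solutions of (1). They satisfy

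$$\Psi_\lambda=\tilde R\,\Psi_x-\tfrac12\tilde R_x\Psi ,$$

which is an equation of type (D). This completes the proof of Theorem B.

### 8.2. Examples

**Periodic potentials.** *For a potential analytic and periodic on the real line, closed form, generalized closed form and the finite-gap property are all equivalent.*

Indeed, (2) determines the coefficients of $R$ from the top down by integrations, so they continue along the line. Let $T$ be the period and suppose that $u$ is not finite-gap. The difference $R(x+T)-R(x)$ solves the homogeneous equation, so it vanishes. Then both equations (4) have periodic coefficients, and their monodromy matrix is independent of λ. This is impossible, since its trace grows like $e^{T\sqrt\lambda}$.

**Weber and Bessel functions.** Let $u$ be a polynomial of degree $n\ge2$. The same recursion makes $R$ a polynomial in $x$, of some degree $r$. Then $\mathcal HR$ has degree $r+n-1>0$ in $x$, so (2) fails.

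For $u=e^{2x}$, the function $R$ is a polynomial in $x$ and $e^{2x}$. Its top term $q(x)e^{2rx}$ contributes the nonzero term $-\big(4q'+(8r+4)q\big)e^{(2r+2)x}$ to $\mathcal HR$, so (2) fails again.

Hence the Weber function $D_\nu(z)$ and the Bessel function $I_\nu(z)$, as functions of the pair $(\nu,z)$, cannot be built from functions of one variable by superpositions, implicit equations and quadratures. The familiar elementary eigenfunctions of the oscillator do not conflict with this, as they exist only on a discrete set of λ.

**The first Painlevé equation.** If $u''=3u^2+4x$, then $\mathcal H(\lambda-\frac12u)=-2$, so Ψ has a generalized closed form. All the potentials of Theorem A are classical functions in Umemura's sense, while no solution of this equation is classical [19]. So Ψ has no closed form, and the classes in Theorems A and B are different.

## References

1. J. Drach, C. R. Acad. Sci. Paris **168** (1919), 47–50 and 337–340.
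2. Yu. V. Brezhnev, *Historical remarks on the theory of finite-gap integration: an elementary treatment* (in Russian), arXiv preprint, April 2005.
3. Yu. V. Brezhnev, *What does integrability of finite-gap or soliton potentials mean?*, arXiv:nlin/0505003; *Spectral/quadrature duality: Picard–Vessiot theory and finite-gap potentials*, arXiv:1011.1642.
4. A. Braverman, P. Etingof, D. Gaitsgory, *Quantum integrable systems and differential Galois theory*, arXiv:alg-geom/9607012.
5. J. J. Morales-Ruiz, S. L. Rueda, M.-A. Zurro, *Spectral Picard–Vessiot fields for algebro-geometric Schrödinger operators*, arXiv:1708.00431.
6. J. Dereziński, M. Wrochna, *Exactly solvable Schrödinger operators*, arXiv:1009.0541.
7. T. Combot, *Integrability of the one dimensional Schrödinger equation*, arXiv:1609.04348.
8. F. H. Stillinger, J. Math. Phys. **20** (1979), 1891–1895.
9. R. J. Buckingham, P. D. Miller, arXiv:2202.04217; J. W. E. Harrow, A. N. W. Hone, arXiv:2503.12696.
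10. A. Ostrowski, Math. Z. **8** (1920), 241–298; V. K. Beloshapka, *Analytic complexity of solutions of linear PDE systems with constant coefficients*, arXiv:2611.41439, and the references there.
11. P. J. Cassidy, J. Algebra **121** (1989), 169–238; P. J. Cassidy, M. F. Singer, *Galois theory of parameterized differential equations and linear differential algebraic groups*, IRMA Lect. Math. Theor. Phys. **9** (2007).
12. J. Ax, *On Schanuel's conjectures*, Ann. of Math. **93** (1971); A. J. Wilkie, *Some local definability theory for holomorphic functions*, LMS Lecture Note Ser. **349** (2008).
13. K. Diarra, F. Loray, *Classification of algebraic solutions of irregular Garnier systems*, arXiv:1808.09190.
14. T. McGrail, *The model theory of differential fields with finitely many commuting derivations*, J. Symbolic Logic **65** (2000).
15. J. F. Ritt, *Differential Algebra*, AMS, 1950.
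16. M. van der Put, M. F. Singer, *Galois Theory of Linear Differential Equations*, Springer, 2003.
17. J. Johnson, *Kähler differentials and differential algebra*, Ann. of Math. **89** (1969).
18. J.-E. Björk, *Rings of Differential Operators*, North-Holland, 1979.
19. K. Nishioka, Nagoya Math. J. **109** (1988); H. Umemura, Nagoya Math. J. **117** (1990).
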